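# Anomalous diffusion exponents for random walk amongst random walls on planar critical percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider critical site percolation on the triangular lattice, where the open sites carry independent resistances with a heavy tail of index $\alpha$. Physicists predicted that, for small $\alpha$, the transport exponents of such a medium are non-universal and explicit. We prove this for all $\alpha\le 9/16$. On the incipient infinite cluster, the resistance exponent is $3/(4\alpha)$, the walk dimension is $91/48+3/(4\alpha)$, and the spectral dimension is $182\alpha/(91\alpha+36)$. Slightly above the critical point, the conductivity vanishes with exponent $1/\alpha$.

## 1 Introduction

This article determines the exponents of a random walk on a two-dimensional critical percolation cluster with heavy-tailed resistances. Two things slow such a walk down. One is the geometry of the cluster, with its dead ends and bottlenecks. The other is the presence of *walls*, that is, sites of very large resistance.

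The effect of the geometry alone has been studied for a long time. Kesten [Kes86b] proved that simple random walk on the planar incipient infinite cluster is sub-diffusive, and Ganguly and Lee [GL22] proved this for the intrinsic distance. The scaling limit of the walk on the triangular lattice was recently obtained by Đanković, Markering, Miller and Yuan [DMMY26]. In high dimensions the spectral dimension equals $4/3$ [KN09]. In the plane, as far as we know, the dynamical exponents have not been computed even conjecturally.

The effect of walls alone is well understood in dimension one, starting with Kawazu and Kesten [KK84]. Our starting point is the approach of Croydon, Kious and Scali [CKS23]. They view the environment through its resistance metric, and use a coupling to isolate the few walls that carry this metric. If the resistances have tail index $\alpha<1$, an interval of length $n$ then has resistance about $n^{1/\alpha}$, and the time scale of the walk is this resistance multiplied by the volume.

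The combination of the two effects is an old problem in physics. Kogut and Straley [KS79] predicted that heavy tails destroy the universality of transport exponents. Halperin, Feng and Sen [HFS85] observed that such tails arise from narrow necks in continuum percolation. For instance, fluid flow through their planar "Swiss cheese" model corresponds to $\alpha=2/5$. The accepted prediction is due to Straley [Str82] and Machta, Guyer and Moore [MGM86], and is supported by the field theory of [SJ01]. In the plane it says that resistance grows with exponent
$$\max\{\zeta,\ 3/(4\alpha)\},\tag{1.1}$$
where $\zeta$ is the exponent for unit resistances. Numerically, $\zeta\approx0.98$ [Gra99]. In the regime where the second term is larger, the conductivity should vanish like $(p-p_c)^{1/\alpha}$. Rigorous inequalities for conductivity exponents go back to Chayes and Chayes [CC86], but we know of no earlier proof of these values in the plane.

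We prove them for $\alpha\le9/16$, by carrying the idea of [CKS23] over to the plane. The new difficulty is that current can go around a wall. The largest resistances in a box are irrelevant, and only walls at pivotal sites count. Moreover, which sites are pivotal depends on the other walls, at every scale.

Our range of $\alpha$ stops short of the predicted crossover $3/(4\zeta)\approx0.76$. For $\alpha>9/16$ we obtain the lower bound $3/(4\alpha)$ and the upper bound $4/3$, but we do not prove (1.1). We prove exponents only, and not a scaling limit.

### 1.1 Model

We realise the triangular lattice on $\mathbb Z^2$, with $u\sim v$ if $u-v\in\{\pm(1,0),\pm(0,1),\pm(1,-1)\}$. Let $|\cdot|$ be the supremum norm, $\Lambda_n(z)=\{v:|v-z|\le n\}$ and $\Lambda_n=\Lambda_n(0)$. Each site is open with probability $p$, independently. The critical value is $1/2$.

**Assumption 1.1.** Given the configuration, the open sites carry i.i.d. resistances $r_v\ge1$. For some $\alpha>0$, they satisfy $\mathbf P(r_v>t)=t^{-\alpha+o(1)}$ as $t\to\infty$.

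An edge between open sites $u\sim v$ has conductance $c(u,v)=1/(r_u+r_v)$, and all other edges have conductance zero. We write $R$ for effective resistance, $\mathcal E$ for the energy form, and $\mu(u)=\sum_{v\sim u}c(u,v)\le3$. The *weight* of a set $W$ of open sites is $r(W)=\sum_{v\in W}r_v$. Thus $R(x,y)\le2r(\gamma)$ for any open path $\gamma$ from $x$ to $y$.

Let $\nu$ be Kesten's incipient infinite cluster measure [Kes86a]. It is the limit, as $N\to\infty$, of critical percolation conditioned on an open path from $0$ to distance $N$. We also write $\nu$ for the joint law with the resistances, and $\mathcal C$ for the cluster of $0$. Let $X$ be the walk on $\mathcal C$ with generator
$$(\mathcal Lf)(x)=\sum_{y\sim x}\frac{c(x,y)}{\mu(x)}\,\big(f(y)-f(x)\big).$$
Its quenched law, started from $0$, is $P_0$, and $\tau_n$ is its exit time from $\Lambda_n$.

### 1.2 Main results

Set
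$$\theta=\frac3{4\alpha},\qquad d_f=\frac{91}{48},\qquad d_w=d_f+\theta,\qquad d_s=\frac{2d_f}{d_w}=\frac{182\alpha}{91\alpha+36}.$$
Heuristically, a connection across $\Lambda_n$ has about $n^{3/4}$ pivotal sites. These lie in series, so the largest resistance among them, about $n^\theta$, replaces the one-dimensional scale $n^{1/\alpha}$. Multiplying by the volume $n^{d_f}$ gives the time scale $n^{d_w}$.

**Theorem 1.2.** *Let $\alpha\le9/16$. For $\nu$-almost every environment, the following hold.*

*(a) $R(0,\Lambda_n^c)=n^{\theta+o(1)}$.*

*(b) $P_0(X_t=0)=t^{-d_s/2+o(1)}$.*

*(c) $\tau_n=n^{d_w+o(1)}$ $P_0$-almost surely, and $\log|X_t|/\log t\to1/d_w$ in $P_0$-probability.*

Our second result concerns $p>1/2$. Let $K_N(p)$ be the effective conductance between the left and right sides of $[0,N]^2$, using only the sites of this box.

**Theorem 1.3.** *Let $\alpha\le9/16$ and $\varepsilon>0$. For every $p>1/2$ close enough to $1/2$, almost surely,*
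$$(p-\tfrac12)^{1/\alpha+\varepsilon}\le\liminf_{N\to\infty}K_N(p)\le\limsup_{N\to\infty}K_N(p)\le(p-\tfrac12)^{1/\alpha-\varepsilon}.$$

### 1.3 Outline of the proof

In Section 2 we couple the resistances with near-critical percolation, so that deleting the walls amounts to lowering $p$. Similar scale-dependent thresholds are used for critical first-passage percolation in [DLW17]. We then state two refined results: few walls are needed to block a connection, and few are needed to make one.

Section 3 shows that a path can be rerouted locally so as to avoid nearly all of its walls. In Section 4 we repeat this at finitely many scales. At each scale we choose a path that meets few boxes, using a version of the three-arm bound for the chemical distance (see [DHS17]). The exponent $4/3$ in that bound is the source of the restriction $\alpha\le9/16$.

Theorems 1.2 and 1.3 are proved in Sections 5 and 6. Section 7 contains two estimates on arm events, and the appendix contains a fact about boundaries.

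## 2 Near-critical environments and refined statements of main results

### 2.1 Coupling and near-critical environments

Let $(U_v)$ be i.i.d. uniform labels on $[0,1]$, and put $\omega_q=\{v:U_v\le q\}$. Let $\rho(s)=\inf\{t:\mathbf P(r_v>t)\le s\}$. This function is non-increasing, and $\rho(s)=s^{-1/\alpha+o(1)}$ as $s\downarrow0$.

For $p\ge1/2$, we realise the model by declaring $\omega_p$ open and setting $r_v=\rho(1-U_v/p)$. For an open site $v$, we then have
$$U_v\le p-\delta\ \Rightarrow\ r_v\le\rho(\delta),\qquad\qquad U_v>p-\delta\ \Rightarrow\ r_v\ge\rho(2\delta).\tag{2.1}$$
Under $\nu$, we sample $\omega_{1/2}$ first, and then the labels from their usual conditional law.

Let $A(z,a,b)=\Lambda_b(z)\setminus\Lambda_a(z)$. A *crossing* of this annulus is a path in it from distance $a+1$ to distance $b$ from $z$. A set of sites $\xi$ *splits* an annulus $A$ if two distinct components of $\xi\cap A$ contain crossings. This is the alternating four-arm event. We say $\xi$ has *three arms* in $A$ if there are two disjoint crossings in $\xi$ and one in its complement. Both properties pass to concentric sub-annuli.

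We use the following known results.

**(P1)** [LSW02, SW01] For each $\varepsilon>0$ there is $C$ such that, for $1\le a<b$,
$$\mathbf P\big(\omega_{1/2}\text{ splits }A(0,a,b)\big)\le C(a/b)^{5/4-\varepsilon},$$
$$\mathbf P\big(\omega_{1/2}\text{ has three arms in }A(0,a,b)\big)\le C(a/b)^{2/3-\varepsilon}.$$
The critical probability of an open path from $0$ to distance $n$ is $\pi(n)=n^{-5/48+o(1)}$.

**(P2)** [Kes87, SW01, Nol08] There is a length $L(q)=|q-1/2|^{-4/3+o(1)}$ with the following properties, for $q\in[1/4,3/4]$.

- If $b\le L(q)$, the three-arm bound in (P1) holds for $\omega_q$, with a constant independent of $q$.
- If $2\ell\le L(q)$, then $\omega_q$ crosses $A(0,\ell,2\ell)$ with probability at most $1-c$.
- If $q<1/2$, then $\omega_q$ connects $0$ to distance $k$ with probability at most $Ce^{-ck/L(q)}$. By symmetry, the same bound holds for the complement of $\omega_q$ if $q>1/2$.

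**(P3)** [Kes86a] If $E$ is determined by $\Lambda_n$, then $\nu(E)\le C\,\mathbf P(E)/\pi(n)$. The $\nu$-expectation of $|\mathcal C\cap\Lambda_n|$ is at most $Cn^2\pi(n)$. Finally, at criticality, with probability at least $c$, the annulus $A(0,k,2k)$ contains an open circuit around $0$ that is connected within the annulus to at least $ck^2\pi(k)$ sites.

An event holds *with overwhelming probability* (w.o.p.) if, for every $K$, it fails with probability $O(n^{-K})$, uniformly in the parameters allowed. Polynomially many such events hold simultaneously w.o.p. Inequalities are claimed for large $n$, and non-integer radii are rounded down.

### 2.2 Restatement of the main results

The next two propositions hold for every $\alpha>0$. Write $\theta^*=\max\{\theta,4/3\}$, so that $\theta^*=\theta$ exactly when $\alpha\le9/16$.

**Proposition 2.1.** *Let $\varepsilon>0$ and $1/2\le p\le1/2+n^{-3/4}$. W.o.p., there is a set of at most $n^\varepsilon$ open sites in $A(0,n,2n)$, each of resistance at least $n^{\theta-\varepsilon}$, that meets every open path from $\Lambda_n$ to $\Lambda_{2n}^c$. In particular, $R(\Lambda_n,\Lambda_{2n}^c)\ge n^{\theta-2\varepsilon}/6$.*

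**Proposition 2.2.** *Let $\varepsilon>0$. There exist $\eta\in(0,\varepsilon)$, levels $q=q(n)\le1/2-n^{-3/4}$, and a rule assigning to each simple path $\gamma$ in $\Lambda_n$ a set $W(\gamma)\subseteq\gamma\setminus\omega_q$, with the following properties.*

*(i) $W(\gamma)$ depends only on $\gamma$ and $\omega_q\cap\Lambda_{2n}$.*

*(ii) Let $1/2\le p\le1/2+n^{-3/4+\eta}$. W.o.p., for every simple open path $\gamma$ in $\Lambda_n$, we have $|W(\gamma)|\le n^\varepsilon$, and the endpoints of $\gamma$ are joined by an open path in $\Lambda_{2n}$ of weight at most*
$$n^{\theta^*+\varepsilon}+r(W(\gamma)).$$

## 3 Walls in the coupled environment

Fix a small $\eta>0$. For integers $1\le\ell\le n$, put
$$\delta(\ell)=\ell^{-3/4}n^{-\eta}.$$
By (P2), $L(\frac12\pm\delta(\ell))\ge\ell n^\eta$. An *$\ell$-cell* is a box $\Lambda_\ell(z)$ with $z\in\ell\mathbb Z^2$. The goal of this section is the following rerouting result.

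**Proposition 3.1.** *Let $1\le\ell\le n$ and $\delta=\delta(\ell)$. To each simple path $\gamma$ one can assign a set $W\subseteq\gamma\setminus\omega_{1/2-\delta}$, depending only on $\gamma$ and on $\omega_{1/2-\delta}$ within distance $5\ell$ of $\gamma$, so that the following holds w.o.p.*

*If $\gamma\subseteq\omega_{1/2+\delta}\cap\Lambda_{2n}$ meets $N$ $\ell$-cells, then $|W|\le Nn^{4\eta}$. Moreover, the endpoints of $\gamma$ are joined by a concatenation of sites of $W$ and at most $Nn^{4\eta}$ paths in $\omega_{1/2-\delta}$. Each of these paths lies in a box $\Lambda_{4\ell}(z)$, where $\Lambda_\ell(z)$ is a cell meeting $\gamma$.*

Before proving it, we count the walls that can matter. Let $S_\delta(z,a,b)$ be the event that $A(z,a,b)$ is split by *some* set $\xi$ with
$$\omega_{1/2-\delta}\subseteq\xi\subseteq\omega_{1/2+\delta}.\tag{3.1}$$
This event is determined by the labels in the annulus. Given $\delta$, call $v$ a *$d$-important wall* if $|U_v-1/2|\le\delta$ and $S_\delta(v,2,d)$ occurs.

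**Lemma 3.2.** *Let $1\le\ell\le n$ and $\delta=\delta(\ell)$. W.o.p., for all $4\le d\le\ell$, every box of radius $d$ centred in $\Lambda_{10n}$ contains at most $n^\eta$ $d$-important walls.*

*Proof.* By Lemma 7.1 with $\varepsilon=\eta/2$, we have $\mathbf P(S_\delta(z,a,b))\le C(a/b)^\kappa$ for $b\le\ell$, where $\kappa=5/4-\eta/2$. Apply Lemma 7.2 with mesh $1$ and $I=[\frac12-\delta,\frac12+\delta]$. Since $\delta d^{2-\kappa}\le1$, each moment of the number of $d$-important walls in a given box is bounded. Markov's inequality and a union bound complete the proof. ∎

*Proof of Proposition 3.1.* We first cut $\gamma$ into pieces. Choose, by a fixed rule, a cell $\Lambda_\ell(z)$ containing its first site. Follow $\gamma$ until it reaches distance $3\ell$ from $z$, or ends. This is the first piece, and we repeat the procedure from its last site.

Every piece but the last contains a crossing of the annulus $A(z,\ell,2\ell)$ of its cell, and these crossings are disjoint. By (P2) and the BK inequality, $\omega_{1/2+\delta}$ contains $k$ disjoint crossings of a given such annulus with probability at most $(1-c)^k$. So, w.o.p., every path $\gamma$ as in the statement has at most $2Nn^\eta$ pieces.

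Consider one piece $\gamma'\subseteq\Lambda_{3\ell}(z)$, with endpoints $x$ and $y$. Choose, by a fixed rule, an inclusion-minimal set $W'\subseteq\gamma'\setminus\omega_{1/2-\delta}$ such that $x$ and $y$ are connected in $\xi\cap\Lambda_{4\ell}(z)$, where $\xi=\omega_{1/2-\delta}\cup W'$. If $\gamma\subseteq\omega_{1/2+\delta}$, then $\xi$ satisfies (3.1).

Let $v\in W'$, and suppose that
$$d\le\min\{|v-x|,|v-y|,\ell\}<2d$$
for some $d\in\{4,8,16,\dots\}$. By minimality, $x$ and $y$ lie in different components of $(\xi\setminus\{v\})\cap\Lambda_{4\ell}(z)$, and both components are adjacent to $v$. As $\Lambda_d(v)\subseteq\Lambda_{4\ell}(z)$, the set $\xi$ splits $A(v,2,d)$. So $v$ is a $d$-important wall.

Such a site lies in $\Lambda_{2d}(x)\cup\Lambda_{2d}(y)\cup\Lambda_{6d}(z)$, which is covered by boundedly many boxes of radius $d$. Only boundedly many sites of $\gamma'$ have the above minimum less than $4$. Lemma 3.2 therefore gives $|W'|\le Cn^\eta\log n$.

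A simple path from $x$ to $y$ in $\xi\cap\Lambda_{4\ell}(z)$ consists of sites of $W'$ and at most $|W'|+1$ paths in $\omega_{1/2-\delta}$. We concatenate these over all the pieces, and let $W$ be the union of the sets $W'$. ∎

## 4 Resistance estimates

### 4.1 The lower bound

*Proof of Proposition 2.1.* Let $\ell=\lfloor n^{1-4\eta}\rfloor$ and $\delta=\delta(\ell)$, which is of order $n^{-3/4+2\eta}$. Then $p\le1/2+\delta$ and $L(1/2-\delta)\le n^{1-\eta}$.

By (P2), w.o.p. $\omega_{1/2-\delta}$ does not cross $A'=A(0,4n/3,5n/3)$. In that case, deleting the set $A'\cap(\omega_p\setminus\omega_{1/2-\delta})$ from $\omega_p$ disconnects $\Lambda_n$ from $\Lambda_{2n}^c$. Let $W$ be a minimal subset with this property. The set $\xi=\omega_p\setminus W$ satisfies (3.1).

By minimality, each $v\in W$ is adjacent to a component of $\xi$ meeting $\Lambda_n$, and to a different component meeting $\Lambda_{2n}^c$. Hence $v$ is an $\ell$-important wall. Lemma 3.2 gives
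$$|W|\le C(n/\ell)^2n^\eta\le Cn^{9\eta}.$$
By (2.1), each $v\in W$ has $r_v\ge\rho(4\delta)=n^{\theta-2\eta/\alpha+o(1)}$. Taking $\eta$ small proves the first claim. The second follows because the at most $6|W|$ edges incident to $W$ form a cutset. ∎

### 4.2 The upper bound

We need one further lemma, which supplies paths that meet few cells.

**Lemma 4.1.** *Let $1\le\ell\le b\le n$ and $q=1/2-\delta(b)$. W.o.p., the following holds for every box $B\subseteq\Lambda_{2n}$ of radius $4b$. Any two sites connected in $\omega_q\cap B$ are joined by a simple path in $\omega_q\cap B$ that meets at most $n^{2\eta}(b/\ell)^{4/3}$ $\ell$-cells.*

*Proof.* In this proof, "open" refers to $\omega_q$. Let $x$ and $y$ be the two sites, and let $\mathcal K$ be their open cluster in $B$. Let $\Gamma$ be a lattice path from $x$ to $y$ in $B$, made of one horizontal and one vertical segment.

Consider a maximal stretch of $\Gamma$ outside $\mathcal K$, preceded by $u\in\mathcal K$ and followed by $u'\in\mathcal K$. It lies in a component $H$ of $B\setminus\mathcal K$. Both $H$ and $B\setminus H$ are connected, so by Lemma A.1 the inner and outer boundaries of $H$ in $B$ are connected.

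The inner boundary consists of closed sites, and it meets $\Gamma$. The outer boundary lies in $\mathcal K$, and it contains $u$ and $u'$. Replace each stretch by a path in the corresponding outer boundary, and erase loops. This gives a simple open path $\gamma$ from $x$ to $y$ in $B$. Each site of $\gamma$ either lies on $\Gamma$, or is adjacent to a closed path that reaches $\Gamma$.

Suppose that $\gamma$ meets a cell $\Lambda_\ell(z)$ with $d<\operatorname{dist}(z,\Gamma)\le2d$, where $d\in\{4\ell,8\ell,16\ell,\dots\}$. Then $\omega_q$ has three arms in $A(z,2\ell,d)$. Indeed, the two open arms run along $\gamma$ towards $x$ and $y$, and the closed arm runs to $\Gamma$.

Here $d\le9b\le L(q)$. So we may use (P2) and Lemma 7.2, with $\kappa=2/3-\eta/2$ and $I=[0,1]$. W.o.p., every box of radius $d$ centred in $\Lambda_{Cn}$ contains at most $n^\eta(d/\ell)^{4/3}$ points $z\in\ell\mathbb Z^2$ with three such arms.

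The $2d$-neighbourhood of $\Gamma$ is covered by $Cb/d$ boxes of radius $d$. Also, at most $Cb/\ell$ cells have their centres within $4\ell$ of $\Gamma$. The number of cells met by $\gamma$ is therefore at most
$$C\frac b\ell+Cn^\eta\sum_d\frac bd\Big(\frac d\ell\Big)^{4/3}\le Cn^\eta\Big(\frac b\ell\Big)^{4/3}.\qquad∎$$

*Proof of Proposition 2.2.* Choose an integer $m>8/\varepsilon$ with $m\ge2$. Then choose $\eta\le1/(4m)$ such that $(7m+5+2/\alpha)\eta<\varepsilon/2$. For $0\le j\le m-1$, set
$$\ell_j=\lceil n^{j/m}\rceil,\qquad \delta_j=\delta(\ell_j),\qquad q_j=\tfrac12-\delta_j.$$
By (2.1), every site of $\omega_{q_j}$ has resistance at most
$$T_j:=\rho(\delta_j)\le\ell_j^\theta\,n^{2\eta/\alpha}.$$
We work on the event, which holds w.o.p., that the conclusions of Proposition 3.1 and Lemma 4.1 are true at all these scales.

Let $D_j$ be the smallest number with the following property. Whenever $\Lambda_{5\ell_j}(z)\subseteq\Lambda_{2n}$, any two sites connected in $\omega_{q_j}\cap\Lambda_{4\ell_j}(z)$ are joined by an open path in $\Lambda_{5\ell_j}(z)$ of weight at most $D_j$. Since $\ell_0=1$, we have $D_0\le81T_0$.

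Let $j\ge1$, and take two such sites. Lemma 4.1 joins them by a simple path in $\omega_{q_j}\cap\Lambda_{4\ell_j}(z)$ that meets at most $n^{2\eta}(\ell_j/\ell_{j-1})^{4/3}$ cells of size $\ell_{j-1}$. Apply Proposition 3.1 to this path, at scale $\ell_{j-1}$.

The sites of the resulting set $W$ belong to $\omega_{q_j}$, so each has resistance at most $T_j$. Each resulting path in $\omega_{q_{j-1}}$ can be replaced by an open path with the same endpoints and weight at most $D_{j-1}$. The replacements stay in $\Lambda_{5\ell_j}(z)$, because $6\ell_{j-1}\le\ell_j$. After erasing loops, we obtain
$$D_j\le n^{6\eta}(\ell_j/\ell_{j-1})^{4/3}\,(D_{j-1}+T_j).$$
We have $\ell_j/\ell_{j-1}\le2n^{1/m}$ and $(n/\ell_j)^{4/3}\ell_j^\theta\le n^{\theta^*}$. Iterating the recursion thus gives
$$D_{m-1}\le n^{\theta^*+2/m+7m\eta+2\eta/\alpha}.\tag{4.1}$$

Finally, take $q=q_{m-1}$, and let $W(\gamma)$ be the set given by Proposition 3.1 at scale $\ell_{m-1}$. Then (i) holds. Since $\eta\le1/(4m)$, we have $\delta_{m-1}\ge n^{-3/4+\eta}$. Hence $q\le1/2-n^{-3/4}$, and $\omega_p\subseteq\omega_{1/2+\delta_{m-1}}$ for the values of $p$ in (ii).

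A simple open path $\gamma$ in $\Lambda_n$ meets at most $Cn^{2/m}$ cells of size $\ell_{m-1}$. So $|W(\gamma)|\le Cn^{2/m+4\eta}\le n^\varepsilon$. Making the same replacements as above, we join the endpoints of $\gamma$ by an open path in $\Lambda_{2n}$ of weight at most
$$Cn^{2/m+4\eta}D_{m-1}+r(W(\gamma)).$$
By (4.1) and the choice of $m$ and $\eta$, the first term is at most $n^{\theta^*+\varepsilon}$. ∎

## 5 Proof of the random walk results

From now on $\alpha\le9/16$, so that $\theta^*=\theta\ge4/3$. We first transfer the estimates to the incipient infinite cluster.

**Lemma 5.1.** *Let $\varepsilon>0$. Then $\nu$-almost surely, for all large $n$:*

*(i) $n^{\theta-\varepsilon}\le R(0,\Lambda_n^c)\le n^{\theta+\varepsilon}$;*

*(ii) $\mu(\mathcal C\cap\Lambda_n)\le n^{d_f+\varepsilon}$;*

*(iii) $\mu(\{y\in\mathcal C:R(0,y)<n^{\theta+\varepsilon}\})\ge n^{d_f-\varepsilon}$.*

*Proof.* By monotonicity and the Borel–Cantelli lemma along powers of $2$, it is enough to prove each bound with $C\varepsilon$ in place of $\varepsilon$, outside an event of $\nu$-probability $O(n^{-c})$. Here $C$ must not depend on $\varepsilon$.

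By (P3), Propositions 2.1 and 2.2 remain true under $\nu$. The former gives the lower bound in (i). Claim (ii) follows from (P3) and Markov's inequality.

Write $\omega=\omega_{1/2}$, and let $\mathcal C_n$ be the open cluster of $0$ in $\Lambda_n$. For each $y\in\mathcal C_n$, choose a simple open path $\gamma_y$ from $0$ to $y$ in $\Lambda_n$, as a function of $\omega$ alone. Call $y$ *obstructed* if one of the following holds:

- $|W(\gamma_y)|\le n^\varepsilon$, and some site of $W(\gamma_y)$ has label greater than $1/2-n^{-3/4-2\varepsilon}$;
- $\mu(y)<n^{-\varepsilon}$.

Given $\omega$ and $\omega_q$, the set $W(\gamma_y)$ is determined, and its labels are uniform on $(q,1/2]$. This interval has length at least $n^{-3/4}$. So the first case has conditional probability at most $n^{-\varepsilon}$. Since $y$ has an open neighbour, the second case has conditional probability at most $2\mathbf P(r_v>n^\varepsilon/2)$. Hence
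$$\nu(y\text{ is obstructed}\mid\omega)\le n^{-c}.\tag{5.1}$$

On the event of Proposition 2.2, an unobstructed site $y$ satisfies
$$R(0,y)\le2n^{\theta+\varepsilon}+2n^\varepsilon\rho(n^{-3/4-2\varepsilon})\le n^{\theta+C\varepsilon}.$$
Applying (5.1) to one site of $\mathcal C_n$ at distance $n$, chosen as a function of $\omega$, gives the upper bound in (i).

By (5.1) and Markov's inequality, at least half the sites of $\mathcal C_n$ are unobstructed, outside an event of probability $2n^{-c}$. To prove (iii), it remains to bound $|\mathcal C_n|$ from below.

Consider the annuli $A(0,k,2k)$, where $k$ runs over the powers of $2$ in $[n^{1-\varepsilon},n/2]$. Under $\mathbf P$, each contains a circuit as in (P3) with probability at least $c$, independently. So they all fail to do so with probability $O(n^{-c\varepsilon})$. This failure is a decreasing event, and by the Harris inequality its $\nu$-probability is no larger. An infinite open path from $0$ meets any such circuit before leaving $\Lambda_n$. Thus, if one exists, $|\mathcal C_n|\ge ck^2\pi(k)\ge n^{d_f-3\varepsilon}$. ∎

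The passage from resistance and volume to the walk follows standard lines; see [BCK05].

*Proof of Theorem 1.2.* Fix an environment for which Lemma 5.1 holds for all rational $\varepsilon>0$. Part (a) is immediate. Write $R_n=R(0,\Lambda_n^c)$.

*Exit times.* The Green function of the walk killed outside $\Lambda_n$ is at most $R_n$. So $E_0\tau_n\le R_n\,\mu(\mathcal C\cap\Lambda_n)$, and Markov's inequality gives
$$P_0(\tau_n\ge n^{d_w+3\varepsilon})\le n^{-\varepsilon}.\tag{5.2}$$
For the opposite bound, fuse $\mathcal C\setminus\Lambda_n$ into one vertex. This can only decrease resistances. Lemma 4.2(a) of [Cro18], applied to the resulting finite network, shows that for $0<s<R_n$,
$$P_0(\tau_n\le t)\le4\left[\frac s{R_n}+\frac t{\mu(\{y:R(0,y)<s\})\,(R_n-s)}\right].$$
Take $s=n^{\theta-\varepsilon}$. We have $R_n\ge n^{\theta-\varepsilon/2}$. Lemma 5.1(iii), used at scale $n^{1-\varepsilon}$ with parameter $\varepsilon/4$, shows that the ball has measure at least $n^{d_f-3\varepsilon}$. Hence
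$$P_0(\tau_n\le n^{d_w-4\varepsilon})\le12n^{-\varepsilon/2}.\tag{5.3}$$
The bounds (5.2) and (5.3) are summable along powers of $2$. Since $\tau_n$ is increasing in $n$, this proves the first claim of (c).

*Return probability.* Let $f_t(y)=P_0(X_t=y)/\mu(y)$. By the spectral theorem, $\mathcal E(f_t,f_t)\le f_t(0)/t$.

Put $n=\lfloor t^{1/d_w}\rfloor$, $s=n^{\theta+\varepsilon}$ and $V=n^{d_f-\varepsilon}$, so that $sV\le t$. Since $\sum_yf_t(y)\mu(y)=1$, Lemma 5.1(iii) provides a site $y$ with $R(0,y)<s$ and $f_t(y)\le1/V$. Therefore
$$f_t(0)\le f_t(y)+\sqrt{s\,\mathcal E(f_t,f_t)}\le\frac1V+\sqrt{\frac{f_t(0)}V},$$
which implies $f_t(0)\le3/V$.

In the other direction, the Cauchy–Schwarz inequality gives, for every $k$,
$$P_0(X_t\in\Lambda_k)^2\le f_{2t}(0)\,\mu(\mathcal C\cap\Lambda_k).\tag{5.4}$$
For $k=t^{1/d_w+\varepsilon}$, the left side tends to $1$ by (5.3). With Lemma 5.1(ii), we conclude that $f_t(0)=t^{-d_f/d_w+o(1)}$. This is (b).

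*Displacement.* We have just seen that $P_0(|X_t|\le t^{1/d_w+\varepsilon})\to1$. For $k=t^{1/d_w-\varepsilon}$, the right side of (5.4) tends to $0$, by (b) and Lemma 5.1(ii). This completes the proof of (c). ∎

## 6 Proof of the conductivity result

*Proof of Theorem 1.3.* Write $h=p-1/2$. It is enough to prove the bounds with $C\varepsilon$ in place of $\varepsilon$.

*Upper bound.* Let $n=\lfloor h^{-4/3}\rfloor$. For $z\in\mathbb Z^2$, let $\varphi_z$ be a $[0,1]$-valued function of minimal energy that equals $1$ on $\Lambda_n(z)$ and $0$ outside $\Lambda_{2n}(z)$. Call its energy $G_z$. Always $G_z\le Cn$, so Proposition 2.1 gives
$$\mathbf EG_z\le Cn^{-\theta+2\varepsilon}\le h^{1/\alpha-C\varepsilon}.$$

Let $M=\lfloor N/(5n)\rfloor-1$. For $1\le i\le M$, let $g_i$ be the maximum of $\varphi_z$ over the points $z=(5ni,nj)$ with $0\le nj\le N$. In $[0,N]^2$, this function equals $1$ on the vertical line with abscissa $5ni$, and vanishes at distance more than $2n$ from that line. Its energy is at most the sum of the corresponding $G_z$.

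Redefine $g_i$ to be $1$ to the right of the line, which does not increase its energy in the box. The gradients of the $g_i$ have disjoint supports. Their average equals $0$ on the left side of the box and $1$ on the right side. Hence
$$K_N(p)\le M^{-2}\sum_zG_z,$$
where the sum has $(5+o(1))M^2$ terms. The $G_z$ are bounded, identically distributed and finitely dependent. The law of large numbers gives $\limsup_NK_N(p)\le5\,\mathbf EG_0$.

*Lower bound.* Take $\eta$ from Proposition 2.2, and let $n=\lfloor h^{-4/3-\eta}\rfloor$. For small $h$, we have $h\le(2n)^{-3/4+\eta}$, $\rho(h/2)\le n^\theta$ and $L(1/2+h/2)\le n^{1-c}$.

Call $z\in n\mathbb Z^2$ *good* if $A(z,n,2n)$ contains an open circuit around $z$, any two sites of which are joined by an open path in $\Lambda_{4n}(z)$ of weight at most $n^{\theta+2\varepsilon}$.

By (P2), w.o.p. the annulus contains a circuit of $\omega_{1/2+h/2}$ around $z$. By (2.1), its sites have resistance at most $\rho(h/2)$. Proposition 2.2, applied at scale $2n$ to the arcs of this circuit, shows that $z$ is good with probability tending to $1$ as $h\downarrow0$.

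Goodness has a bounded range of dependence on $n\mathbb Z^2$. By [LSS97], the good points therefore dominate Bernoulli site percolation of density close to $1$. By [Kes82, Theorem 11.1] and the Borel–Cantelli lemma, almost surely for all large $N$, there are $k\ge cN/n$ disjoint nearest-neighbour chains of good points that cross $[-4n,N+4n]\times[4n,N-4n]$ from left to right.

The circuits of neighbouring good points intersect, since their interiors overlap and neither can surround the other. So each chain yields a simple open left-right crossing of $[0,N]^2$. Its weight is at most $n^{\theta+2\varepsilon}$ times the length of the chain. The chains have total length at most $C(N/n)^2$, and each site lies on at most $81$ of these crossings.

Send a current $1/k$ along each crossing. This is a unit flow, with energy at most
$$Ck^{-2}(N/n)^2n^{\theta+2\varepsilon}\le Cn^{\theta+2\varepsilon}.$$
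As $\eta<\varepsilon$, Thomson's principle gives $\liminf_NK_N(p)\ge h^{1/\alpha+C\varepsilon}$. ∎

## 7 Some results on arm events

The first lemma is a weak form of the stability estimate of Garban, Pete and Schramm [GPS18, Section 8]. We include a proof, which follows their idea.

**Lemma 7.1.** *For each $\varepsilon\in(0,1)$ there are $c,C>0$ such that, whenever $1\le a<b$ and $\delta\le cb^{-3/4-\varepsilon}$,*
$$\mathbf P(S_\delta(z,a,b))\le C(a/b)^{5/4-\varepsilon}.$$

*Proof.* Write $w(a,b)$ for this probability, and set $w(a,a)=1$. Disjoint annuli are independent, so $w(a,b)\le w(a,a')\,w(a',b)$ for $a\le a'\le b$.

Using (P1), fix an integer $M\ge10$ such that, for every $a\ge1$, the set $\omega_{1/2}$ splits $A'=A(0,2a,(M-1)a)$ with probability at most $\frac12M^{-5/4+\varepsilon}$.

Suppose that some $\xi$ satisfying (3.1) splits $A=A(0,a,Ma)$, but $\omega_{1/2}$ does not split $A'$. Change $\xi$ one site at a time until it agrees with $\omega_{1/2}$ on $A'$. The final set does not split $A$. So at some step, changing a site $v\in A'$ with $|U_v-1/2|\le\delta$ alters the number of components that cross $A$.

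At that step, with $v$ removed, at least two components adjacent to $v$ must reach the inner or outer ring of $A$. Otherwise the state of $v$ would not affect this number. Both components reach distance $a$ from $v$, so $S_\delta(v,1,a)$ occurs if $a>1$. This event is independent of $U_v$. Hence
$$w(a,Ma)\le\tfrac12M^{-5/4+\varepsilon}+18M^2a^2\,\delta\,w(1,a).$$

Take $c=M^{-4}/36$. We claim that $w(M^k,M^{k+1})\le M^{-5/4+\varepsilon}$ whenever $M^k\le b$. If this holds for all smaller $k$, then $w(1,a)\le a^{-5/4+\varepsilon}$ for $a=M^k$. The last term of the display is then at most $18M^2\delta a^{3/4+\varepsilon}\le\frac12M^{-2}$, and the claim follows by induction. Multiplying these bounds over the powers of $M$ between $a$ and $b$ proves the lemma. ∎

The second lemma is a moment bound. Its proof uses a spanning-tree argument of the kind found in [Kis14].

**Lemma 7.2.** *Let $\kappa\in(0,2)$, $\ell\ge1$ and $d>2\ell$. Suppose that events $E(z,a,b)$ are given for $2\ell\le a<b\le d$. Assume that each is determined by the labels in $A(z,a,b)$, implies the events of all concentric sub-annuli, and has probability at most $C_0(a/b)^\kappa$.*

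*Fix an interval $I\subseteq[0,1]$ and a box of radius $d$. Let $N$ be the number of points $z\in\ell\mathbb Z^2$ in the box for which $U_z\in I$ and $E(z,2\ell,d)$ occurs. Then, for every $k\ge1$,*
$$\mathbf EN^k\le C(k,\kappa,C_0)\,\big(1+|I|(d/\ell)^{2-\kappa}\big)^k.$$

*Proof.* Fix distinct points $z_1,\dots,z_k$ of $\ell\mathbb Z^2$ in the box. Take a minimal spanning tree on them for the supremum norm, with edge lengths $s_1\le\dots\le s_{k-1}$. Put $s_0=\ell$ and $s_k=2d$.

For $1\le i\le k$, keep only the $i-1$ shortest edges. This leaves $k-i+1$ components. Each has diameter at most $(k-1)s_{i-1}$, and any two are at distance at least $s_i$. Choose a point $z$ in each component, and consider the annulus
$$A\big(z,(k+1)s_{i-1},s_i/3\big),$$
discarding it if it is empty.

These annuli contain none of the points $z_j$, and those with the same index $i$ are disjoint. An annulus of smaller index lies either in the hole of a given annulus of index $i$, or outside it, according to the component that contains its centre. So all the annuli are disjoint.

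By independence, the probability that all of $z_1,\dots,z_k$ are counted in $N$ is at most
$$C|I|^k\prod_{i=1}^k\Big(\frac{s_{i-1}}{s_i}\Big)^{\kappa(k-i+1)}=C|I|^k\prod_{i=1}^k\Big(\frac\ell{s_i}\Big)^\kappa.$$
Now sum over the finitely many labelled trees, and over the positions of the points, removing one leaf at a time. Since $\kappa<2$, each edge contributes at most $C(d/\ell)^{2-\kappa}$. The last point, together with the factor $(\ell/s_k)^\kappa$, contributes the same amount.

This bounds the $k$th factorial moment of $N$ by $C\big(|I|(d/\ell)^{2-\kappa}\big)^k$, and the lemma follows. ∎

## A Note on boundary connectivity

The following fact is standard. The argument is that of Timár [Tim13].

**Lemma A.1.** *Let $B$ be a box, and suppose that $H\subseteq B$ and $B\setminus H$ are non-empty and connected. Then the set of sites of $H$ with a neighbour in $B\setminus H$ is connected. So is the set of sites of $B\setminus H$ with a neighbour in $H$.*

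*Proof.* Let $F$ be the set of edges between $H$ and $B\setminus H$. Every triangle of $B$ contains zero or two edges of $F$. Call two edges of $F$ *linked* if they lie in a common triangle, and let $F'$ be a class of the equivalence relation that this generates.

Every triangle contains an even number of edges of $F'$. Triangles generate the cycle space of $B$, so the same is true of every cycle. Suppose there were edges $e\in F'$ and $e'\in F\setminus F'$. Joining their endpoints within $H$ and within $B\setminus H$ would give a cycle with exactly one edge of $F'$. Hence $F'=F$. On each side of the cut, the endpoints of two linked edges are equal or adjacent, and the result follows. ∎

## References

[BCK05] M. T. Barlow, T. Coulhon and T. Kumagai. Characterization of sub-Gaussian heat kernel estimates on strongly recurrent graphs. *Comm. Pure Appl. Math.* 58 (2005).

[CC86] J. T. Chayes and L. Chayes. Bulk transport properties and exponent inequalities for random resistor and flow networks. *Comm. Math. Phys.* 105 (1986).

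[CKS23] D. A. Croydon, D. Kious and C. Scali. Aging and sub-aging for one-dimensional random walks amongst random conductances. arXiv:2308.02230.

[Cro18] D. A. Croydon. Scaling limits of stochastic processes associated with resistance forms. *Ann. Inst. H. Poincaré Probab. Statist.* 54 (2018).

[DHS17] M. Damron, J. Hanson and P. Sosoe. On the chemical distance in critical percolation. *Electron. J. Probab.* 22 (2017).

[DLW17] M. Damron, W.-K. Lam and X. Wang. Asymptotics for 2D critical first passage percolation. *Ann. Probab.* 45 (2017).

[DMMY26] I. Đanković, M. Markering, J. Miller and Y. Yuan. The scaling limit of random walk and the intrinsic metric on planar critical percolation. arXiv:2604.14122.

[GL22] S. Ganguly and J. R. Lee. Chemical subdiffusivity of critical 2D percolation. *Comm. Math. Phys.* 389 (2022).

[GPS18] C. Garban, G. Pete and O. Schramm. The scaling limits of near-critical and dynamical percolation. *J. Eur. Math. Soc.* 20 (2018).

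[Gra99] P. Grassberger. Conductivity exponent and backbone dimension in 2-d percolation. *Physica A* 262 (1999).

[HFS85] B. I. Halperin, S. Feng and P. N. Sen. Differences between lattice and continuum percolation transport exponents. *Phys. Rev. Lett.* 54 (1985).

[Kes82] H. Kesten. *Percolation Theory for Mathematicians.* Birkhäuser, 1982.

[Kes86a] H. Kesten. The incipient infinite cluster in two-dimensional percolation. *Probab. Theory Related Fields* 73 (1986).

[Kes86b] H. Kesten. Subdiffusive behavior of random walk on a random cluster. *Ann. Inst. H. Poincaré Probab. Statist.* 22 (1986).

[Kes87] H. Kesten. Scaling relations for 2D-percolation. *Comm. Math. Phys.* 109 (1987).

[Kis14] D. Kiss. Large deviation bounds for the volume of the largest cluster in 2D critical percolation. *Electron. Commun. Probab.* 19 (2014).

[KK84] K. Kawazu and H. Kesten. On birth and death processes in symmetric random environment. *J. Stat. Phys.* 37 (1984).

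[KN09] G. Kozma and A. Nachmias. The Alexander–Orbach conjecture holds in high dimensions. *Invent. Math.* 178 (2009).

[KS79] P. M. Kogut and J. P. Straley. Distribution-induced non-universality of the percolation conductivity exponents. *J. Phys. C* 12 (1979).

[LSS97] T. M. Liggett, R. H. Schonmann and A. M. Stacey. Domination by product measures. *Ann. Probab.* 25 (1997).

[LSW02] G. F. Lawler, O. Schramm and W. Werner. One-arm exponent for critical 2D percolation. *Electron. J. Probab.* 7 (2002).

[MGM86] J. Machta, R. A. Guyer and S. M. Moore. Conductivity in percolation networks with broad distributions of resistances. *Phys. Rev. B* 33 (1986).

[Nol08] P. Nolin. Near-critical percolation in two dimensions. *Electron. J. Probab.* 13 (2008).

[SJ01] O. Stenull and H.-K. Janssen. Conductivity of continuum percolating systems. *Phys. Rev. E* 64 (2001).

[Str82] J. P. Straley. Non-universal threshold behaviour of random resistor networks with anomalous distributions of conductances. *J. Phys. C* 15 (1982).

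[SW01] S. Smirnov and W. Werner. Critical exponents for two-dimensional percolation. *Math. Res. Lett.* 8 (2001).

[Tim13] Á. Timár. Boundary-connectivity via graph theory. *Proc. Amer. Math. Soc.* 141 (2013).
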